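\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ns}{\mathbb{N}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Quadrant walks with large steps]
{Differential transcendence\\ of quadrant walks with large steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

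\begin{abstract}
Among the models of quadrant walks with small steps, a few, like Gessel's, have an algebraic generating function. A few others satisfy non-linear differential equations although their group is infinite, and the remaining non-D-finite ones satisfy no differential equation at all. The proofs rely on two birational involutions of a curve of genus at most one, and do not apply to larger steps.

We prove differential transcendence for steps of any size in all four directions. Under two explicit conditions on the critical point of the step polynomial, which are generic for most step sets, the generating function can satisfy an algebraic differential equation in $x$ or in $y$ only if the steps are small. We also give a second criterion, based on a billiard in a polygon. Together, they settle the case of square lattice walks in a convex wedge with rational slopes: apart from four classical wedges, one of which is Gessel's, all are differentially transcendental.
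\end{abstract}

\maketitle

\section{Introduction}

Take a finite set of steps $\cS\subset\zs^2$, a weight $w_{a,b}>0$ for each step $(a,b)$, and a starting point $(i_0,j_0)\in\ns^2$. We call these data a \emph{model}. Let $q(i,j;n)$ be the total weight of the $n$-step walks that go from $(i_0,j_0)$ to $(i,j)$ without leaving $\ns^2$, and write
\[
Q(x,y;t)=\sum_{i,j,n\ge0}q(i,j;n)x^iy^jt^n,
\qquad
S(x,y)=\sum_{(a,b)\in\cS}w_{a,b}\,x^ay^b .
\]
The main problem of the subject is to decide whether $Q$ is algebraic, D-finite, or at least \emph{D-algebraic}. Here $Q$ is D-algebraic in $x$ if its derivatives $\partial_x^kQ$, $k\ge0$, are algebraically dependent over $\cs(x,y,t)$. Otherwise it is \emph{differentially transcendental} in $x$.

For \emph{small} steps, that is, for $\cS\subset\{-1,0,1\}^2$, the answer is known. Of the 79 unweighted models of~\cite{BoMi10}, the 23 that have a finite group are D-finite. Four of these are algebraic, the hardest being Gessel's~\cite{BoKa10,Bous16}. The 51 non-singular models with an infinite group are not D-finite~\cite{BoRaSa14,KuRa12}. Nine of them are D-algebraic~\cite{BeBoRa21}, and Dreyfus, Hardouin, Roques and Singer~\cite{DHRS18} proved that the other 42 are differentially transcendental. Weighted models are treated in~\cite{HaSi21}.

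Much less is known for large steps. The functional equation then contains several unknown series for each axis, the kernel defines a curve of arbitrary genus, and the two birational involutions that generate the group no longer exist. Bostan, Bousquet-M\'elou and Melczer~\cite{BoBoMe21} solved many D-finite models. They also used the asymptotic results of~\cite{DeWa15} to show that an unweighted model is not D-finite when a certain angle $\theta$ is an irrational multiple of $\pi$. Bonnet and Hardouin~\cite{BoHa24} proved that some models with small backward steps are algebraic. As far as we know, no non-singular model with large steps has been proved to be differentially transcendental, and it was not known whether the nine exceptional models have relatives with large steps.

\medskip
In this paper we address these questions for steps of any size. We make three assumptions throughout.
\begin{itemize}
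\item The model is non-singular: the origin is interior to the convex hull of $\cS$, which we call the \emph{Newton polygon}.
\item The abscissas of the steps have greatest common divisor $1$, and so have the ordinates. This can always be achieved by rescaling.
\item The walks reach points arbitrarily far from both axes. For walks starting at the origin, this only means that they can leave it.
\end{itemize}
The function $S$ has a unique critical point $(x_c,y_c)$ in $(0,\infty)^2$, which is a minimum. Let $s_c=S(x_c,y_c)$, and define the \emph{angle} $\theta\in(0,\pi)$ of the model by
\[
\cos\theta=-\frac{S_{xy}}{\sqrt{S_{xx}S_{yy}}}(x_c,y_c).
\]
Let $C_s$ be the closure of the complex curve $S(x,y)=s$ in the toric surface of the Newton polygon. We say that the model is \emph{regular} if $C_{s_c}$ is smooth outside the torus $|x|=x_c$, $|y|=y_c$. The following two conditions, which are easy to test, imply regularity:
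\begin{itemize}
\item every critical point of $S$ in $(\cs^*)^2$ with critical value $s_c$ lies on this torus;
\item for each side of the Newton polygon, the sum of the terms of $S$ lying on this side is a square-free Laurent polynomial.
\end{itemize}

\begin{theorem}\label{thm:main}
Consider a regular model for which $\theta/\pi$ is irrational. If one of its steps lies outside $\{-1,0,1\}^2$, then $Q(x,y;t)$ is differentially transcendental in $x$, and also in $y$.
\end{theorem}

If $\cS$ does not lie on a conic through the origin, then almost every choice of weights gives a regular model with $\theta/\pi$ irrational (Corollary~\ref{cor:generic}). We also prove a second criterion, Theorem~\ref{thm:trop}, which needs neither hypothesis.

The two criteria together settle a natural family of problems that contains Gessel's. Consider walks with steps $\rightarrow,\uparrow,\leftarrow,\downarrow$ confined to a wedge $\{\ell_1\ge0,\ \ell_2\ge0\}$, where $\ell_1$ and $\ell_2$ are independent linear forms, each with coprime integer coefficients. Such wedges are one of the motivations of~\cite{BoBoMe21}. We let $x$ and $y$ record the values of $\ell_1$ and $\ell_2$ at the endpoint, and we take any starting point from which the walks can go far from both sides.

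\begin{theorem}\label{thm:wedge}
The generating function of square lattice walks in such a wedge is differentially transcendental in $x$ and in $y$, unless each side of the wedge is horizontal, vertical or diagonal.
\end{theorem}

Up to symmetry there are four exceptional wedges, of openings $\pi/4$, $\pi/2$, $\pi/2$ and $3\pi/4$. For walks starting at the apex, the first three are D-finite~\cite{BoMi10} and the last one is Gessel's algebraic model.

\medskip
Here is some notation. We write $\bx=1/x$, $\by=1/y$ and $s=1/t$. The smallest ordinate of a step is $-m$, and the smallest abscissa is $-m'$. The Schwarzian derivative of $z$ with respect to $x$ is $\{z,x\}=z'''/z'-\frac32(z''/z')^2$. Multiplying $x$ and $y$ by constants, we assume that $x_c=y_c=1$.

\section{Context: the group of the walk as a billiard}\label{sec:context}

For small steps, the group of~\cite{BoMi10,FaIaMa99} is generated by two involutions, each of which fixes one variable and preserves $S$. These involutions still exist for large steps if we restrict them to positive values of $x$ and $y$.

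Indeed, $S$ is a proper and strictly convex function of $(\log x,\log y)$. The set $\cU=(0,\infty)^2\setminus\{(1,1)\}$ is thus the union of the \emph{ovals}
\[
\cO_s=\{(x,y)\in\cU: S(x,y)=s\},\qquad s>s_c,
\]
which are strictly convex in logarithmic coordinates. Let $\Psi$ exchange the two points of an oval that have the same abscissa, and let $\Phi$ exchange the two points that have the same ordinate. These maps are real analytic on $(0,\infty)^2$. They are algebraic, but in general not rational. Their germs at the critical point are used in~\cite{BoBoMe21}. The rightmost point $e_x$ of $\cO_s$ is fixed by $\Psi$, and the highest point $e_y$ is fixed by $\Phi$. We set
\[
\tau=\Psi\circ\Phi .
\]
Circle maps of this type go back to John~\cite{John41}, and are now called \emph{chess billiards}~\cite{NoTr20}. Let $\rho(s)$ be the clockwise rotation number of $\tau$ on $\cO_s$. It is continuous in $s$. The differential of $\tau$ at $(1,1)$ is conjugate to a rotation of angle $2\theta$, so that $\rho(s)\to\theta/\pi$ as $s\to s_c$.

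There is also a limit as $s\to\infty$. Let $\Log_s(x,y)=(\log x,\log y)/\log s$. The curve $\Log_s\cO_s$ converges to the polygon
\[
\cP=\Big\{(u,v)\in\rs^2:\ \max_{(a,b)\in\cS}(au+bv)=1\Big\}.
\]
Let $h(u,v)$ be the maximum of $au+bv$ over the steps with $b\ne0$. As a function of $v$, it decreases and then increases, with non-zero slopes. Let $\Psi_\infty$ exchange the two points that have the same values of $u$ and $h$. This is a piecewise linear involution with rational coefficients, and it preserves $\cP$. Since $\Psi$ preserves $S-[y^0]S$, whose logarithm is $h(\log x,\log y)+O(1)$, we have uniformly
\begin{equation}\label{trop-limit}
\Log_s\circ\,\Psi=\Psi_\infty\circ\Log_s+O(1/\log s).
\end{equation}
Define $\Phi_\infty$ symmetrically, and let $\tau_\infty$ be the homeomorphism $\Psi_\infty\circ\Phi_\infty$ of $\cP$. It does not depend on the weights. By~\eqref{trop-limit}, its rotation number $\rho_\infty$ is the limit of $\rho(s)$ as $s\to\infty$.

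\begin{theorem}\label{thm:trop}
Assume that $\tau_\infty$ has infinite order, and that
\begin{equation}\label{corner}
\text{on some oval, $e_x$ or $e_y$ is not a periodic point of $\tau$.}
\end{equation}
Then $Q(x,y;t)$ is differentially transcendental in $x$, and also in $y$.
\end{theorem}

Condition~\eqref{corner} holds whenever $\rho$ takes an irrational value. In particular, it holds if $\theta/\pi$ is irrational, or differs from $\rho_\infty$. It also holds if no fixed point of $\Psi_\infty$ on $\cP$ is periodic for $\tau_\infty$. Indeed, if $e_x$ is periodic on every oval, then one period works for uncountably many $s$, hence for all $s$ by analyticity, and we can let $s$ tend to infinity.

\medskip
Let us describe the proof and its sources. We first eliminate all unknown series but one. What remains is the survival probability of a tilted walk, a function that is familiar from Martin boundary theory~\cite{IgLo10}. It yields a function $W$ invariant under $\tau$. If $W$ is D-algebraic, then $\tau$ preserves an algebraic projective structure. This is the mechanism behind Ritt's theorem on Poincar\'e functions~\cite{Ritt26}, as explained by Casale~\cite{Casale06} for rational maps. The limit $s\to\infty$ then gives Theorem~\ref{thm:trop}.

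For Theorem~\ref{thm:main}, we show that the algebraic degree of $\tau^n$ must grow polynomially. Here we use finite invariant sets of correspondences, called clumps in~\cite{Kr18}, and harmonic maps to trees, in the spirit of~\cite{CoSi08,GrSc92}. A local study at the critical point then shows that this degree is bounded, so that the kernel curve is elliptic. One family of models with large steps survives this test, and we exclude it by the telescoping argument of~\cite{DHRS18,HaSi08}.

\section{The proof}

Let $F$ be the field of functions on $\cU$ that are quotients of complex-valued real analytic functions and are algebraic over $\cs(x,y)$. It is stable under composition with $\Phi$ and $\Psi$. We regard $s=S(x,y)$ as an element of $F$, and we denote by $\partial$ the derivative with respect to $x$ along the ovals. Its constants are the functions of $s$.

In the universal cover $\tilde\cU$ of $\cU$, each oval becomes a line. We fix a lift of the north-east arc, which joins $e_x$ to $e_y$, and we lift $\Psi$ and $\Phi$ so that they fix its endpoints. The map $\tau$ has no fixed point, because such a point would be fixed by both involutions. Hence the lifts generate an infinite dihedral group, and the arc is a fundamental domain. The clockwise deck transformation $\delta$ is conjugated to $\delta^{-1}$ by $\Phi$ and by $\Psi$, and thus commutes with $\tau$.

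\subsection{An invariant}\label{sec:inv}

Constructing walks step by step gives
\begin{equation}\label{func}
(1-tS)\,Q=x^{i_0}y^{j_0}-A-B,
\qquad
A=\sum_{j=1}^{m}\by^jA_j(x;t),\quad B=\sum_{i=1}^{m'}\bx^iB_i(y;t).
\end{equation}
Here $A+B$ counts walks stopped at their first exit from the quadrant. The series $A$ counts those that end at a negative ordinate, and $B$ counts the others. Each $A_j$ is a linear combination of the sections $[y^k]Q$, $k<m$, with coefficients in $\rs[x,\bx,t]$.

Take a point of $\cO_s$ with abscissa $x$, and let $Y_-\le Y_+$ be the two positive roots of the polynomial $y^m(1-tS(x,y))$. If $Y_-<Y_+$, then $|tS|<1$ for $Y_-<|y|<Y_+$, so by Rouch\'e's theorem exactly $m$ roots have modulus at most $Y_-$. A root of modulus $Y_-$ must make every term of $S$ positive. Since the ordinates of the steps are coprime, it is $Y_-$ itself, and this remains true when $Y_-=Y_+$. Hence there are always exactly $m-1$ roots of modulus less than $Y_-$. The monic polynomial $\Pi(y)$ having these roots depends analytically on $(x,s)$, and
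\[
\alpha=\by^m\,\Pi(y)
\]
is an element of $F$ with no zero or pole on $\cU$. We define $\beta$ in the same way, exchanging the roles of $x$ and $y$.

\begin{lemma}\label{lem:phi}
There exists a real analytic function $\phi$ on $\tilde\cU$ with the following properties.
\begin{enumerate}
\item The function $\phi/\alpha$ is odd under $\Psi$, and $\phi/\beta$ is odd under $\Phi$.
\item On each line, the zeros of $\phi$ are the images of $e_x$ and $e_y$ under the dihedral group.
\item If $Q$ is D-algebraic in $x$, then $\phi$ is D-algebraic over $\cs(x,y)$ for the derivation $\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(x,y)\in\cO_s$, the numbers $t\,w_{a,b}x^ay^b$ form a probability distribution on $\cS$, with mean $t(xS_x,yS_y)$. The associated random walk leaves the quadrant with probability $\bx^{i_0}\by^{j_0}(A+B)$. In particular, $A$ and $B$ converge on every oval. Let $x_+$ be the abscissa of $e_x$ and $y_+$ the ordinate of $e_y$. Since all coefficients are non-negative, $A_j$ is analytic in $(x,s)$ for $0<|x|<x_+$, and $B_i$ is analytic in $(y,s)$ for $|y|<y_+$.

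On the open north-east arc, define
\[
\phi=x^{i_0}y^{j_0}-A-B .
\]
Both coordinates of the mean are positive there, and the walk can go far from the axes. It thus survives with positive probability, and $\phi>0$.

Take $x$ slightly less than $x_+$, and fix $r$ with $Y_+<r<y_+$. The series $Q$ converges for $|y|<Y_+$. By~\eqref{func}, the function $y^m(x^{i_0}y^{j_0}-A-B)$ is therefore divisible by $\Pi(y)(y-Y_-)$. Moreover, $y^mA$ is a polynomial in $y$ of degree less than $m$. The residue theorem now gives
\[
\frac1{2i\pi}\oint_{|y|=r}\frac{y^m\,(x^{i_0}y^{j_0}-B)}{\Pi(y)(y-Y_-)(y-Y_+)}\,dy
=\frac{Y_+^m\,\phi(x,Y_+)}{\Pi(Y_+)\,(Y_+-Y_-)} ,
\]
because subtracting $y^mA$ from the numerator does not change the integral. The left-hand side remains analytic in $(x,s)$ at $x=x_+$. Thus $\phi/\alpha$ is the product of $y-y\circ\Psi$ by an analytic function of $(x,s)$. It extends analytically across $e_x$, as an odd function under $\Psi$. The same argument applies at $e_y$. Successive reflections then extend $\phi$ to $\tilde\cU$, and prove (1) and (2).

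Assume that $Q$ is D-algebraic in $x$. Dividing its equation by a power of $y$ and setting $y=0$ shows that $Q(x,0;t)$ is D-algebraic. Then so is $(Q-Q(x,0;t))/y$, and by induction so are all sections $[y^k]Q$. Hence $A$ is D-algebraic for $\partial$. Where $S_y<0$, the walk leaves the quadrant almost surely, so that $B=x^{i_0}y^{j_0}-A$ is D-algebraic as well. As $B$ is analytic across $e_x$, its equation remains valid on the north-east arc. So $\phi$ is D-algebraic there, and then on $\tilde\cU$ by analytic continuation.
\end{proof}

By the first property,
\begin{equation}\label{mu}
\phi\circ\tau=\mu\,\phi,\qquad\text{where}\quad
\mu=\frac{\alpha\circ\tau}{\alpha\circ\Phi}\cdot\frac{\beta\circ\Phi}{\beta}\in F .
\end{equation}
Since $\mu\circ\delta=\mu$, the function
\[
W=\frac{\phi\circ\delta}{\phi}
\]
satisfies $W\circ\tau=W$. If $W$ is constant on a line, then the zeros of $\phi$ on this line form a discrete set invariant under $\delta$, so that $e_x$ and $e_y$ are periodic. Hence~\eqref{corner} implies that $\partial W\ne0$.

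\medskip
The hypotheses of both theorems are symmetric in $x$ and $y$, and they imply~\eqref{corner}. \emph{For the rest of this section, we assume that~\eqref{corner} holds and that $Q$ is D-algebraic in $x$.} Then $W$ is a non-constant D-algebraic invariant of $\tau$.

\subsection{A projective structure}

For $f\in F$, write $\sigma f=f\circ\tau$, and let $J=\partial(\sigma x)$.

\begin{lemma}\label{lem:proj}
There exists $R\in F$ such that
\begin{equation}\label{schwarz}
J^2\,\sigma R+\{\sigma x,x\}=R .
\end{equation}
In other words, if $z$ solves $\{z,x\}=R$ along an oval, then so does $z\circ\tau$.
\end{lemma}

\begin{proof}
Let $F_n=F(X_1,\dots,X_n)$, where the indeterminate $X_k$ stands for the $k$th derivative of $x$ with respect to an arbitrary parameter on the oval. We extend $\sigma$ to $F_n$ by the chain rule. Thus $\sigma X_1=JX_1$, $\sigma X_2=JX_2+(\partial J)X_1^2$, and in general $\sigma X_k-JX_k\in F_{k-1}$. Changes of parameter commute with $\sigma$. Infinitesimally, they are the $F$-linear derivations $V_j$, $j\ge0$, given by
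\[
V_jX_k=\frac{k!}{(k-j-1)!}\,X_{k-j}\quad\text{if }k>j,\qquad V_jX_k=0\quad\text{otherwise}.
\]
They satisfy $[V_i,V_j]=(i-j)V_{i+j}$.

Since $W$ is invariant, the specialization $X_k\mapsto d^kx/dW^k$ commutes with $\sigma$. Since $W$ is D-algebraic, these derivatives are algebraically dependent over $F$. Suppose that the $n$th is the first one to be algebraic over its predecessors, and let $P\in F_{n-1}[X_n]$ be its monic minimal polynomial, of degree $d$. Then $\sigma P=J^dP$, and $P/X_1^d$ is an invariant of $\sigma$ that does not belong to $F$.

Now let $n\ge0$ be minimal such that $F_n$ contains an invariant $I$ which is not a function of $s$. If $n=0$, take $R=\{I,x\}$. Otherwise, write $I$ as an element of $F_{n-1}$ times a quotient of coprime monic polynomials in $X_n$. By uniqueness, each of them satisfies $\sigma P=J^{\deg P}P$.

If $n=1$, then either a non-leading coefficient of such a polynomial, or $I$ itself, provides an invariant $fX_1^k$ with $f\in F^*$ and $k\neq0$. The function $a=\partial f/(kf)$ then satisfies
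\begin{equation}\label{affine}
J\,\sigma a+\partial J/J=a ,
\end{equation}
and $R=\partial a-a^2/2$ satisfies~\eqref{schwarz}.

If $n\ge2$, one of the two polynomials has positive degree. Let $f\in F_{n-1}$ be the mean of its roots. Then $\sigma(X_n-f)=J(X_n-f)$, so we can take $I=(X_n-f)/X_1$. The elements $V_0I-(n-1)I$ and $V_jI$, for $j\ge1$, are invariants in $F_{n-1}$, and thus functions of $s$. Adding a function of $s$ to $I$, we can assume that $V_0I=(n-1)I$. Then $0=V_0V_jI=(n-1-j)V_jI$ for $j\ge1$. Hence $V_jI=0$ for $1\le j\le n-2$, while $V_{n-1}I=n!$. If $n\ge4$, then $V_{n-1}$ is a multiple of $[V_1,V_{n-2}]$, which is a contradiction.

For $n=2$, homogeneity gives $I=X_2/X_1+aX_1$ with $a\in F$, and the invariance of $I$ is~\eqref{affine}. For $n=3$, the relation $V_1I=0$ and homogeneity give
\[
I=\frac{X_3}{X_1}-\frac32\,\frac{X_2^2}{X_1^2}+R\,X_1^2
\]
with $R\in F$, and the invariance of $I$ is~\eqref{schwarz}.
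\end{proof}

\subsection{The limit polygon}\label{sec:trop}

The next lemma completes the proof of Theorem~\ref{thm:trop}.

\begin{lemma}\label{lem:trop}
The map $\tau_\infty$ has finite order.
\end{lemma}

\begin{proof}
Assume the contrary. If $\tau_\infty$ has a point of period $p$, let $g=\tau_\infty^p$, and let $I$ be a connected component of the set of points moved by $g$. Otherwise, let $p=1$, $g=\tau_\infty$ and $I=\cP$. In both cases, all orbits of $g$ in $I$ are infinite.

On each side of $\cP$, choose $\zeta\in\{x,y\}$ so that the corresponding coordinate $\ell=\log\zeta/\log s$ is not constant on this side. Near the interior of the side, and for $s$ large, a non-zero element of $F$ is a branch of an algebraic function of $(\zeta,s)$. By the Newton--Puiseux method, outside finitely many rational values of $\ell$ it has the form
\begin{equation}\label{puiseux}
c\,\zeta^is^j\,\big(1+O(s^{-\varepsilon})\big).
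\end{equation}
Here $c\ne0$, $i$ and $j$ are locally constant in $\ell$. The estimate is locally uniform, and can be differentiated with respect to $\log\zeta$.

We apply this to the coordinates of $\tau^p$, and to the function $r=\{z,\log\zeta\}\in F$, where $\{z,x\}=R$. Let $E$ be a finite set of rational points of $\cP$ containing the vertices and all exceptional points. Off $E$, the function $r$ has order $s^\nu$, where $\nu$ is piecewise affine (we take $\nu=-\infty$ if $r=0$). Off a finite set, \eqref{schwarz} gives
\begin{equation}\label{r-inv}
r=\big(\kappa^2+o(1)\big)\,r\circ\tau^p+o(1),
\end{equation}
where $\kappa$ is the slope of $g$. We claim that
\begin{equation}\label{claim}
\text{if $P\in I$ and neither $P$ nor $g^k(P)$ is in $E$, then $g^k$ is affine near $P$.}
\end{equation}
By~\eqref{r-inv}, the indicator function of $\{\nu\ge0\}$ is invariant under $g$ off a finite set. Its jumps form a finite invariant set, so none of them lies in $I$. This leaves two cases.

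Suppose that $\nu<0$ on $I\setminus E$. Then $\{z,\ell\}=r\log^2s$ tends to $0$ near $P$ and near $g^k(P)$. Near each of these points we can thus choose a solution $z$ that converges to $\ell$. In these two charts $\tau^{pk}$ is a M\"obius map, and by~\eqref{trop-limit} it converges to $g^k$. So $g^k$ is both a M\"obius map and piecewise linear near $P$, and therefore affine.

Suppose that $\nu\ge0$ on $I\setminus E$. By~\eqref{r-inv}, we have $\nu\circ g=\nu$ off a finite set. A piecewise affine function takes all but finitely many values finitely often, while all orbits are infinite. Hence $\nu$ is locally constant, that is, $i=0$ in~\eqref{puiseux} and $r\sim cs^\nu$. Then~\eqref{r-inv} says that $g$ preserves the measure $\sqrt{|c|}\,|d\ell|$, whose density is locally constant off $E$. This proves~\eqref{claim}.

At any point $P\in I$, take as a chart $\ell\circ g^k$, where $g^k(P)\notin E$. By~\eqref{claim}, this defines an affine structure on $I$. It is invariant under $g$, and coincides with the usual one off $E$. If $I$ is an arc, this structure makes it a bounded interval, of which $g$ is an increasing affine bijection. Then $g$ is the identity on $I$, a contradiction.

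So $I=\cP$. Two invariant affine structures that coincide off a finite set are equal, because all orbits are infinite. Hence $\Psi_\infty$ preserves our structure. On the universal cover, there is an affine coordinate in which $\delta$ and $g$ have rational coefficients. As $\Psi_\infty$ conjugates $\delta$ to its inverse, $\delta$ is a translation. So is $g$, which commutes with $\delta$. Thus $g$ is a rational rotation, and this is again a contradiction.
\end{proof}

\subsection{The degree of the iterates}\label{sec:growth}

\emph{From now on, the model is regular and $\theta/\pi$ is irrational.} By Lemma~\ref{lem:trop}, $\rho_\infty$ is rational, so that $\rho$ is not constant. Hence there are uncountably many $s$ such that $R$ restricts to $\cO_s$, the curve $C_s$ is smooth, and
\begin{equation}\label{generic}
\text{$\rho(s)$ is neither algebraic nor a ratio of two logarithms of algebraic numbers.}
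\end{equation}
We fix such a value, and restrict all functions to the universal cover of $\cO_s$.

Let $K$ be a finitely generated field of algebraic functions on this line, containing $x$, $y$ and $R$. Let $\cY$ and $\cY'$ be the compact Riemann surfaces of $K$ and of the compositum $K\cdot\sigma K$. The identity and $\tau$ induce finite maps $\pi_1,\pi_2:\cY'\to\cY$. The conjugates of $\tau^n$ over $K$ are branches of the $n$th iterate of the correspondence $T=\pi_2\circ\pi_1^{-1}$.

\begin{lemma}\label{lem:clump}
Let $\Sigma\subset\cY$ be finite and non-empty, with $\pi_1^{-1}\Sigma=\pi_2^{-1}\Sigma$. Suppose that each point of $\Sigma$ carries a formal quadratic differential $q$ with a pole of order at least $2$, and that $\pi_1^*q=\pi_2^*q$ above $\Sigma$. Then the number of distinct branches of $T^n$ is bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
Fix $o\in\Sigma$. For each point $P\in\Sigma$ that can be reached from $o$, fix a germ $c_P$ of an iterate of $T$ that goes from $o$ to $P$. Every branch of $T^n$ at $o$ is a branch of some $c_P\circ f_n\circ\cdots\circ f_1$, where each $f_i$ is a branch of one of the germs $c_{P'}^{-1}\circ T\circ c_{P''}$. These $f_i$ belong to a finite set of Puiseux series that fix $o$ and preserve $q$. It suffices to show that such series form a virtually abelian group.

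In a coordinate $\zeta$ on a local double cover, write $q=\eta^2$ with $\eta=(c\,\zeta^{-k-1}+\cdots)\,d\zeta$ and $k\ge0$. Let $f^*\eta=\pm\eta$. Comparing the orders of the poles, or the residues if $k=0$, gives $f=a\zeta+\cdots$. If $b\zeta^e$ were the first term of $f$ with a non-integer exponent, it would contribute to $f^*\eta$ the term
\[
c\,a^{-k-1}b\,(e-k-1)\,\zeta^{e-k-2}\,d\zeta ,
\]
which nothing can cancel. So $f$ is a power series. The same computation shows that if $f=\zeta+b\zeta^e+\cdots$ with $b\ne0$ and $e>1$, then $e=k+1$. Thus for $k=0$ the map $f\mapsto a$ is injective. For $k\ge1$ we have $a^{2k}=1$, and the subgroup $a=1$ embeds in $(\cs,+)$ through the coefficient of $\zeta^{k+1}$.
\end{proof}

We also need harmonic maps. Let $\cY^\circ$ be $\cY$ minus a finite set. Consider an unbounded, Zariski dense representation of $\pi_1(\cY^\circ)$ in $\PGL_2(\mathbb K)$, where $\mathbb K$ is a $p$-adic field. Assume that each loop around a puncture fixes a point of the Bruhat--Tits tree. Then there is an equivariant Lipschitz map of finite energy from the universal cover to the tree: take it locally constant near the punctures. By a theorem of Gromov and Schoen~\cite[Thm.~7.1]{GrSc92}, there is an equivariant map of least energy (see also~\cite[Thm.~A]{BDDM22}). Its Hopf differential is holomorphic and integrable on $\cY^\circ$, hence meromorphic on $\cY$. It is not zero, since the map is not constant and the target has dimension one.

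The convexity of the energy~\cite{GrSc92,KoSc93} has two standard consequences. First, two maps of least energy have the same Hopf differential. Second, the pull-back of a map of least energy under a finite branched cover has least energy. Indeed, a competitor can be lifted to a Galois cover and replaced by the barycenter of its translates, and finite sets play no role in the energy.

\begin{lemma}\label{lem:growth}
On $\cO_s$, the degree of $\cs(x,y,\sigma^nx,\sigma^ny)$ over $\cs(x,y)$ is bounded by a polynomial in~$n$.
\end{lemma}

\begin{proof}
The equation $\{z,x\}=R$ defines a meromorphic projective structure on $\cY$, and by~\eqref{schwarz} its two pull-backs to $\cY'$ are equal. Call a singular point \emph{bad} if it is irregular, or if its exponent difference is not rational. This property is preserved in both directions by finite maps. At a bad point, the linear equation $2\psi''+R\psi=0$ has two distinguished formal solutions, up to scalars. If $z$ is their ratio, then $q=(dz/z)^2$ is canonical and has a pole of order at least $2$. So if bad points exist, Lemma~\ref{lem:clump} applies to them.

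Assume that there is no bad point. We first show that \emph{$\tau$ preserves a non-zero algebraic quadratic differential}.

The singular points lying on the oval form a finite invariant set, which is empty since $\rho=\rho(s)$ is irrational. A solution $z$ is thus defined on the whole line. By Denjoy's theorem, there is a continuous coordinate on the line in which $\delta$ and $\tau$ are the translations by $1$ and $\rho$. The translations by $\zs+\rho\zs$ act on $z$ by M\"obius maps, and by continuity so do all real translations. We obtain a non-trivial one-parameter group $(M_\lambda)$. For a suitable $z$, it is given by $M_\lambda z=e^{\kappa\lambda}z$ or by $M_\lambda z=z+\lambda$. Let $\Gamma\subset\PGL_2(\cs)$ be the monodromy group on $\cY$. It contains $M_1$. The element $g=M_\rho$ conjugates the two pull-backs of the monodromy to $\cY'$. Hence it normalizes the identity component $H$ of the Zariski closure of $\Gamma$. There are four possibilities.

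\smallskip
\emph{The group $H$ is trivial.} Then $z$ is algebraic, and $dz/z$ or $dz$ is invariant.

\smallskip
\emph{The group $H$ is a torus.} Choose $z$ so that the fixed points of $H$ are $0$ and $\infty$. Then $(dz/z)^2$ is meromorphic on $\cY$ and invariant.

\smallskip
\emph{The group $H$ has exactly one fixed point.} We put it at $\infty$, so that $\Gamma$ and $g$ are affine. The multiplier is a character $\chi$ of the fundamental group, with $\pi_1^*\chi=\pi_2^*\chi$. It takes roots of unity on the loops around singular points. If $\chi$ has infinite image, compose it with a non-zero homomorphism from this image to $\rs$. We get a non-zero class in $H^1(\cY,\rs)$ with equal pull-backs. It is the real part of a unique holomorphic form, and this form is invariant. If $\chi$ has finite image, then $\eta=dz$ is algebraic and $\tau^*\eta=c\,\eta$ for a constant $c$. Since $\Psi\circ\tau=\tau^{-1}\circ\Psi$, the product $\eta\cdot\Psi^*\eta$ is invariant.

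\smallskip
\emph{The group $H$ is $\PGL_2$.} Suppose that $\Gamma$ is conjugate into $\PGL_2(\overline\qs)$. Then $g$, which is determined by its action on a Zariski dense subgroup of $\Gamma$, becomes algebraic too. But~\eqref{generic} prevents $M_1$ and $M_\rho$ from being both algebraic. Hence some element of $\Gamma$ has a transcendental ratio of eigenvalues. Take a finitely generated field containing this ratio and the entries of $\Gamma$ and $g$, and embed it in a $p$-adic field so that the ratio has absolute value larger than $1$. The monodromy becomes unbounded. Each local monodromy has a unipotent power, and thus fixes a point of the tree. The two pull-backs of a map of least energy have least energy for conjugate representations. So its Hopf differential is invariant.

\smallskip
This proves our assertion. The invariant differential has no zero or pole on the line, since these would form a finite invariant set on a finite cover of the oval. It is thus the square of an algebraic form $\eta$, with $\tau^*\eta=\pm\eta$. Enlarge $K$ so that $\eta$ is defined on $\cY$. If $\eta$ has poles, Lemma~\ref{lem:clump} applies to them. Otherwise, consider the quotient of the Jacobian of $\cY$ by the image of $\pi_{2*}\mp\pi_{1*}$. It is not zero, because $\eta$ vanishes on this image. The Abel--Jacobi map $j$ from $\cY$ to this quotient is thus not constant, and $j\circ\pi_2\mp j\circ\pi_1$ is constant. So all values of $T^n$ at a given point lie in one fibre of $j$, and their number is bounded.
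\end{proof}

\subsection{The critical point}\label{sec:crit}

Let $p_k=(x_k,y_k)$ be the successive points of the orbit of $(x,y)$:
\[
p_0=(x,y)\ \overset{\Phi}{\longrightarrow}\ p_1\ \overset{\Psi}{\longrightarrow}\ p_2\ \overset{\Phi}{\longrightarrow}\ p_3\ \overset{\Psi}{\longrightarrow}\ \cdots
\]
Their coordinates lie in $F$, and $p_{k+2}=p_k\circ\tau$. We now show that such a path is determined by its endpoints. The assumption on $Q$ is not used here.

\begin{lemma}\label{lem:path}
For $0\le k\le n$, the coordinates of $p_k$ belong to $\cs(p_0,p_n)$.
\end{lemma}

\begin{proof}
Let $p'_0,\dots,p'_n$ be a conjugate of the path over $\cs(p_0,p_n)$. It has the same endpoints, $S(p'_k)=s$ for all $k$, and consecutive points are distinct and share alternately their ordinate and their abscissa. We must prove that $p'_k=p_k$.

\smallskip\noindent\emph{The critical curve.}
At a point of $C_{s_c}$ with $|x|=|y|=1$, all monomials of $S$ equal $1$. By regularity, the singular points of $C_{s_c}$ are therefore the images of $(1,1)$ under the finite group of diagonal symmetries of $S$. They are nodes. Since the abscissas of the steps are coprime, and so are the ordinates, two distinct nodes have no coordinate in common. The two branches of a node have slopes $c\,e^{\pm i\theta}$ for some $c\ne0$, and we label them by this sign.

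Neither $x$ nor $y$ is constant on a component of $C_{s_c}$. Indeed, this curve is an ample divisor and thus connected, so every component passes through a node. Let $\cX$ be the total space of the family $(C_s)$. We have just seen that the maps $(x,s)$ and $(y,s)$ from $\cX$ to $\ps^1\times\cs$ are finite over a neighbourhood of $s_c$, to which we restrict ourselves.

Let $Z$ be the normalization of $\cX$ in the field generated by the two paths. By induction on $k$, each $p_k$ and each $p'_k$ is a finite morphism $Z\to\cX$, since it shares a coordinate with its predecessor. The germs of the $p_k$ at $(1,1)$ are analytic. So we can choose a point $o\in Z$ above $(1,1)$ near which each $p_k$ is given by this germ. In particular, $p_k(o)=(1,1)$.

Near $o$, write the divisor of $s-s_c$ as $\sum_i d_iZ_i$, where the $Z_i$ are irreducible germs of curves. Choose a parameter $\zeta_i$ on the normalization of $Z_i$. Let $v$ be a coordinate of a point of either path. On $Z_i$, write
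\[
v-v(o)=c_i(v)\,\zeta_i^{e_i(v)}+\cdots,\qquad c_i(v)\ne0,
\]
with $1/v$ on the left if $v(o)=\infty$. Set $\deg v=\sum_id_ie_i(v)$.

Let $p=(v,v')$ be a point of either path. If $p(o)$ is a smooth point of $C_{s_c}$, with local coordinate $\xi$, then $e_i(v)=k\,e_i(\xi)$ and $c_i(v)=a\,c_i(\xi)^k$, where $a$ and $k$ do not depend on $i$. The same holds for $v'$, with other constants. If $p(o)$ is a node, let $\epsilon_i(p)=\pm1$ be the label of the branch onto which $p$ maps $Z_i$. Then
\[
e_i(v')=e_i(v),\qquad c_i(v')=c\,(e^{i\theta})^{\epsilon_i(p)}\,c_i(v).
\]
In both cases the vectors $(e_i(v))$ and $(e_i(v'))$ are proportional. Hence the weights $\varpi_i=d_ie_i(v)/\deg v$, which sum to $1$, do not depend on $v$.

\smallskip\noindent\emph{Two identities.}
We use Mumford's intersection number of curves on a normal surface~\cite{Mum61}. It is symmetric and bilinear, and its value on a branch and the divisor of a function is the order of this function on the branch. Suppose that $p(o)$ is a node, and write $s-s_c=\xi_+\xi_-$ in Morse coordinates at this node. The pull-back of $\xi_\pm$ has divisor $D_\pm=\sum_{\epsilon_i(p)=\pm1}d_iZ_i$. If $\epsilon_i(p)=\pm1$, then $d_iZ_i\cdot D_\mp=d_ie_i(v)=\varpi_i\deg v$. The symmetry of $D_+\cdot D_-$ thus gives
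\begin{equation}\label{balance}
\sum_i\varpi_i\,\epsilon_i(p)=0 .
\end{equation}
Next, define
\[
\langle p\rangle=\sum_i\varpi_i\,\epsilon_i(p_0)\,\epsilon_i(p)\ \in[-1,1].
\]
Split $\sum d_iZ_i$ into four divisors $D_{\pm\pm}$, according to the signs $\epsilon_i(p_0)$ and $\epsilon_i(p)$. Computing the weights with $p_0$, we find
\begin{align*}
\langle p\rangle\deg x
&=(D_{++}-D_{+-})\cdot(D_{-+}+D_{--})+(D_{--}-D_{-+})\cdot(D_{++}+D_{+-})\\
&=2\,D_{++}\cdot D_{--}-2\,D_{+-}\cdot D_{-+} .
\end{align*}
The last expression is symmetric in $p_0$ and $p$. Therefore $\langle p\rangle\deg x=\langle p\rangle\deg v$, that is,
\begin{equation}\label{samedeg}
\langle p\rangle=0\quad\text{or}\quad\deg v=\deg x .
\end{equation}

\smallskip\noindent\emph{A potential.}
Since $e^{i\theta}$ is not a root of unity, there is a group homomorphism $L:\cs^*\to\qs$ with $L(e^{i\theta})=1$. Define
\[
U(v)=\frac1{\deg v}\sum_i\varpi_i\,\epsilon_i(p_0)\,L\big(c_i(v)\big).
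\]
By~\eqref{balance}, a factor of $c_i(v)$ that does not depend on $i$ contributes nothing. The above formulas and~\eqref{samedeg} thus give, for $p=(v,v')$,
\[
U(v')-U(v)=
\begin{cases}
0&\text{if $p(o)$ is a smooth point},\\
\langle p\rangle/\deg x&\text{if $p(o)$ is a node}.
\end{cases}
\]
The alternating sum of these differences along a path telescopes, and depends only on the endpoints. Both $\Phi$ and $\Psi$ exchange the two branches at $(1,1)$, so $\langle p_k\rangle=(-1)^k$. For the first path, the sum is thus $(n+1)/\deg x$, which is the largest possible value. Hence every $p'_k(o)$ is a node.

Assume that $p'_{k-1}=p_{k-1}$. The node $p'_k(o)$ shares a coordinate with $(1,1)$, so it is $(1,1)$. Near this point, the maps $(x,s)$ and $(y,s)$ have degree $2$. Since $p'_k\neq p'_{k-1}$, we conclude that $p'_k=p_k$.
\end{proof}

\subsection{The steps are small}\label{sec:small}

We return to an oval $\cO_s$ as in Section~\ref{sec:growth}. Discarding countably many values of $s$, we can assume that the identities of Lemma~\ref{lem:path} and the differential equation of $\phi$ restrict to it.

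Let $K_n=\cs(p_0,p_1,\dots,p_{2n})$. By Lemmas~\ref{lem:growth} and~\ref{lem:path}, the degree of $K_n$ over $K_0$ grows at most polynomially. The integers $[K_{n+1}:K_n]$ do not increase, because $K_{n+1}=K_n\cdot\sigma K_n$ and $\sigma K_{n-1}\subset K_n$ for $n\ge1$. So they are eventually equal to $1$. It follows that the field generated by the whole orbit of $(x,y)$ is finite over $K_0$: it is the compositum of $\bigcup K_n$ and of its image under $\Psi$.

The Riemann surface of this field has automorphisms $\Phi$ and $\Psi$ whose product has infinite order. Its genus is thus at most $1$. It covers $C_s$, on which the form
\[
\omega=\frac{dx}{xy\,S_y}
\]
is holomorphic, since the origin is interior to the Newton polygon. So both curves have genus $1$. The involution $\Psi$ has a fixed point, and therefore $\Psi^*\omega=-\omega$.

Write $\Psi(x,y)=(x,y')$. We have obtained $y'S_y(x,y')=-yS_y(x,y)$ on uncountably many ovals, and thus everywhere. Differentiating $S(x,y')=S(x,y)$ with respect to $y$ then gives $\partial y'/\partial y=-y'/y$. Hence $y'=c(x)/y$. It follows that the largest ordinate of a step is $m$, and that
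\[
c(x)^m=\frac{[\by^m]S}{[y^m]S}.
\]
As $C_s$ is smooth of genus $1$, the origin is the only interior lattice point of the Newton polygon. By Pick's formula, each side is at lattice distance $1$ from the origin. So if $m\ge2$ there is no horizontal side, and $c(x)=x^k$. Then $\Psi$ permutes the steps by $(a,b)\mapsto(a+kb,-b)$, and $k$ is an integer because the ordinates are coprime. The same results hold for $\Phi$ and $m'$.

If $m=m'=1$, the steps are small. If $m\ge2$ and $m'\ge2$, then the group acts faithfully by permutations of $\cS$, which is impossible since it is infinite. By symmetry, it remains to exclude the case $m=1$, $m'\ge2$.

\medskip
In this case $\Phi(x,y)=(x',y)$ with $x'=y^k/x$. We have $k\ne0$, since otherwise $\theta=\pi/2$. A step $(m',b)$ is sent to $(-m',b+km')$, and this forces $m'=2$. Both involutions are birational, and $\tau$ is a translation of infinite order on $C_s$. The equation $S(\cdot,y)=s$ has four roots $x$, $x'$, $X$ and $X'=y^k/X$, where $|X|<\min(x,x')$ and $|X'|>\max(x,x')$ on the oval. In~\eqref{mu}, we have $\alpha=\by$ and $\beta=\bx^2(x-X)$. So $\mu$ is the product of $(x'-X)/(x-X)$ by an element of $K_0$.

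The cover of $C_s$ defined by $X$ has degree at most $2$, and it is ramified. Otherwise it would have genus $1$, and its other map to $C_s$, given by $(X,y)$, would be unramified. But at $e_y$ the function $y$ is stationary, and so is $X$, which is an analytic function of $y$ there. Thus $K_0(X)=K_0(\sqrt\Delta)$, where $\Delta$ has odd order at some point. Since $\tau$ has no periodic point on $C_s$, the functions $\Delta_j=\Delta\circ\tau^j$ are independent modulo squares. Consider the field
\[
\hat K=K_0\big(X\circ\tau^j,\ j\in\zs\big)=\bigoplus_{N\subset\zs,\ N\text{ finite}}K_0\prod_{j\in N}\sqrt{\Delta_j}.
\]
The derivation $\mathrm D=d/\omega$ preserves each summand and commutes with $\sigma$, which shifts $N$.

The function $f=\mathrm D\phi/\phi$ is D-algebraic and satisfies $\sigma f=f+b$, with $b=\mathrm D\mu/\mu$. Hence there exist complex numbers $c_i$, not all zero, and $g\in\hat K$ such that
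\begin{equation}\label{tele}
\sum_ic_i\,\mathrm D^ib=\sigma g-g .
\end{equation}
Let us recall why~\cite{HaSi08}. Let $\sigma$ act on $\hat K[T_0,T_1,\dots]$ by $T_i\mapsto T_i+\mathrm D^ib$. A monic relation between the $\mathrm D^if$ with smallest leading monomial is invariant. So are its iterated partial derivatives, and one of these has degree $1$. Its linear coefficients are invariant, hence constant because the orbits are dense in the oval.

If $g$ had a non-zero component indexed by a singleton $N$, then $\sigma g-g$ would have at least two. But the left-hand side of~\eqref{tele} has at most one, namely for $N=\{0\}$. So the component $b_0$ of $b$ on $\sqrt{\Delta_0}$ satisfies $\sum c_i\mathrm D^ib_0=0$. It is thus an entire function of $\int\omega$. Since it changes sign around a branch point, it is zero. Now $2b_0=\mathrm D\chi/\chi$, where
\[
\chi=\frac{(x'-X)(x-X')}{(x-X)(x'-X')}=1+\frac{(x-x')(X'-X)}{(x-X)(x'-X')} .
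\]
On the oval, $\chi$ equals $1$ exactly at the two fixed points of $\Phi$. So it is not constant, and this contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\section{Families of differentially transcendental models}

Our first application shows that the hypotheses of Theorem~\ref{thm:main} are generic.

\begin{corollary}\label{cor:generic}
Suppose that $\cS$ contains a large step, and does not lie on a conic through the origin. Then for Lebesgue-almost all weights, $Q$ is differentially transcendental in $x$ and in $y$.
\end{corollary}

\begin{proof}
The functions $a,b,a^2,ab,b^2$ are linearly independent on $\cS$. Hence the second moments of the weights with zero drift fill an open subset of $\rs^3$. So $\theta$ is a non-constant analytic function of the weights, and $\theta/\pi$ is almost always irrational.

Outside an algebraic hypersurface of weights, the polynomials attached to the sides are square-free, and the critical points of $S$ are finite in number and locally analytic in the weights. The derivative of a critical value with respect to $w_{a,b}$ is the value of $x^ay^b$ at the critical point. So if a critical value coincides with $s_c$ on a set of positive measure, then $x^ay^b=x_c^ay_c^b$ for all steps, which gives $|x|=x_c$ and $|y|=y_c$.
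\end{proof}

Our second application is valid for all weights.

\begin{corollary}\label{cor:side}
If a side of the Newton polygon has its endpoints in two opposite open quadrants, then $Q$ is differentially transcendental in $x$ and in $y$.
\end{corollary}

\begin{proof}
The vertex of $\cP$ dual to this side is fixed by $\Phi_\infty$ and by $\Psi_\infty$. These involutions are distinct. So $\tau_\infty$ is an orientation-preserving homeomorphism with a fixed point, different from the identity, and it has infinite order. Moreover $\rho_\infty$ is an integer, and thus differs from $\theta/\pi$. Theorem~\ref{thm:trop} applies.
\end{proof}

This covers for instance every model with three steps, none of which lies on an axis. We now come to wedges.

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Let $(a,b)$ and $(c,d)$ be the coefficients of $\ell_1$ and $\ell_2$. The associated quadrant model has
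\[
S=x^ay^c+\bx^a\by^c+x^by^d+\bx^b\by^d .
\]
Its steps are small exactly for the exceptional wedges, and $\theta$ is the opening of the wedge. At a critical point the four monomials are $\pm1$, and the critical value is $4$ only if they all equal $1$. The sides of the Newton polygon carry binomials. So the model is regular. Since $\tan\theta$ is rational or infinite, Theorem~\ref{thm:main} applies unless $\theta\in\{\pi/4,\pi/2,3\pi/4\}$.

For these three angles, if one side is horizontal, vertical or diagonal, then so is the other. So we can assume that neither is. If $abcd>0$, Corollary~\ref{cor:side} applies. Assume that $abcd<0$. In the coordinates $(au+cv,\,bu+dv)$, the polygon $\cP$ is the boundary of the square $[-1,1]^2$. The two involutions exchange the endpoints of the chords of directions $(a,b)$ and $(c,d)$. These directions have slopes of opposite signs, and each involution fixes its own pair of opposite corners. By Theorem~\ref{thm:trop} and the remarks that follow it, it suffices to show that no corner is periodic.

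Let $\theta=\pi/2$. For a suitable $h$, the points $(h,-1)$, $(1,h)$, $(-h,1)$, $(-1,-h)$ form a closed trajectory. So all periodic points of $\tau_\infty$ have period $2$. If a corner $P$ fixed by $\Psi_\infty$ had period $2$, then $\Phi_\infty(P)$ would be fixed by $\Psi_\infty$ as well. It would then be the opposite corner, and the chord would be a diagonal, which we have excluded. The other corners are treated in the same way.

Let $\theta$ be $\pi/4$ or $3\pi/4$. Up to symmetry, the two directions are $(\gamma_1,1)$ and $(-\gamma_2,1)$, with $\gamma_1,\gamma_2>0$ and
\begin{equation}\label{tan}
\gamma_1+\gamma_2+\gamma_1\gamma_2=1 .
\end{equation}
Rescale the square to have side $1$, and follow a trajectory that avoids the corners, at unit vertical speed. The horizontal speed alternates between $\gamma_1$ and $\gamma_2$. If $\gamma$ is one of these numbers, let $\gamma'$ be the other one, and define, for $h\in[0,1)$,
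\[
G(\gamma,h)=
\begin{cases}
(\gamma',\ h+\gamma)&\text{if }h+\gamma<1,\\
\big(\gamma,\ (h+\gamma-1)\gamma'/\gamma\big)&\text{otherwise.}
\end{cases}
\]
Gluing the two intervals end to end makes $G$ a homeomorphism of a circle. The frequency $\nu$ of the second case along an orbit is determined by the rotation number of $G$, so it is the same for all orbits.

At each hit on a horizontal side, record the outgoing speed $\gamma$, and the distance $h$ to the vertical side from which the trajectory is moving away. This pair evolves according to $G$, and the second case occurs exactly when a vertical side is hit in between. So there are on average $\nu$ vertical hits per horizontal hit.

At each hit on a vertical side, record instead the incoming speed $\gamma$, and the distance $h$ to the horizontal side from which the trajectory is moving away. After two horizontal hits, it has covered the horizontal distance $\gamma'(1-h)+\gamma$. By~\eqref{tan}, the remaining distance is $\gamma'(h+\gamma)$. So this pair also evolves according to $G$, with two horizontal hits in the first case and three in the second.

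Therefore $1/\nu=2+\nu$, that is, $\nu=\sqrt2-1$. If $\tau_\infty$ had a periodic point, our trajectory would visit the sides in an eventually periodic order, and $\nu$ would be rational. So $\tau_\infty$ has no periodic point.
\end{proof}

These results do not yet classify all models with large steps. Regularity is used in an essential way only in Sections~\ref{sec:crit} and~\ref{sec:small}, and we do not know whether Theorem~\ref{thm:main} holds without it. A test case is the square of a step polynomial with small steps, which has the same group as this polynomial. When $\theta/\pi$ is rational, we only have Theorem~\ref{thm:trop}, and our method says nothing when $\tau$ has finite order. Finally, we have not studied differential equations in the length variable $t$.

\end{document}
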